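\documentclass[10pt, a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\rot}{rot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ci}{\mathbb{S}^1}
\newcommand{\CL}{C_{\lambda}(\Ci)}

\title[A short construction of pseudo-circle attractors]{A short construction of a parameterized family of pseudo-circle attractors}
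\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Cin\v c and Oprocha constructed a continuous family of annular homeomorphisms with Birkhoff-like pseudo-circle attractors, which carry weakly mixing measures induced by Lebesgue measure and whose outer prime ends rotation numbers sweep out $[0,1/2]$. We give a short proof of this theorem, and of their result that a generic Lebesgue measure-preserving circle map has arbitrarily crooked iterates. Our family comes from the rotations of one generic map. Crookedness follows from a single inequality for pairs of intervals, and an explicit embedding makes the outer prime ends rotation number equal to the right endpoint of the rotation interval.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of \v Cin\v c and Oprocha \cite{CO2} on parameterized families of Birkhoff-like rotational attractors\footnote{As in \cite{BCL}, an attractor is \emph{Birkhoff-like} if its rotation set is a non-degenerate interval, and \emph{rotational} if its outer prime ends rotation number is non-zero modulo $1$. A \emph{cofrontier} is a continuum that has exactly two complementary domains and is the boundary of each.} homeomorphic to the pseudo-circle.

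A \emph{continuum} is a compact connected metric space. It is \emph{hereditarily indecomposable} if, of any two subcontinua that meet, one contains the other. Bing's \emph{pseudo-circle} \cite{Bing} is, by a theorem of Fearnley \cite{Fearnley}, the only hereditarily indecomposable circle-like continuum that separates the plane. Handel \cite{Handel} realized it as a minimal set of a smooth diffeomorphism. The dynamics considered here comes instead from inverse limits of circle maps with crooked iterates, which are built by a method going back to Minc and Transue \cite{MT}. Let $\CL$ be the space of continuous circle maps preserving Lebesgue measure $\lambda$, and let $r_\beta$ be the rotation by $\beta$. We begin with the following statement.

\begin{thm}\label{thm:generic}
Let $\mathcal T$ be the set of $f\in\CL$ such that for every $\delta>0$ some iterate of $f$ is $\delta$-crooked. Then $\mathcal T$ is a dense $G_\delta$ subset of $\CL$. Moreover, there is a dense $G_\delta$ set $\mathcal G\subset\CL$ such that, for all $f\in\mathcal G$ and all $\beta\in\R$, the map $r_\beta\circ f$ belongs to $\mathcal T$ and is weakly mixing with respect to $\lambda$.
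\end{thm}

\begin{cor}\label{cor:HI}
The inverse limit of every $f\in\mathcal T$ is hereditarily indecomposable. If $f$ has degree one, it is the pseudo-circle.
\end{cor}

The genericity of $\mathcal T$ and the corollary are due to \cite{CO2}; the interval case is in \cite{CO1}. Weak mixing of all rotations of a generic map is due to Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite[Theorem~2]{BCOT}. We obtain both properties from one perturbation.

Inverse limits are turned into attractors by the Brown--Barge--Martin (BBM) construction \cite{Brown,BM}, which Boyland, de Carvalho and Hall \cite{BdCH} extended to families. Boro\'nski, \v Cin\v c and Liu \cite[Question~2]{BCL} asked whether a whole family of cofrontier attractors can consist of pseudo-circles, and \cite{CO2} answered this affirmatively. The statement uses the following notion; see \cite{KRS,CO2}.

\begin{defn}
Let $H$ be a continuous surjection of the closed annulus $\A$. An invariant probability measure of the natural extension $\hat H$ is \emph{inverse limit physical} if the projection of its basin to the zeroth coordinate has positive Lebesgue measure.
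\end{defn}

\begin{thm}\label{thm:main}
There are a continuous family $\{f_t\}_{t\in[0,1]}\subset\mathcal T$ of maps weakly mixing with respect to $\lambda$, and a continuous family $\{\Phi_t\}_{t\in[0,1]}$ of orientation-preserving homeomorphisms of $\A$, such that each $\Phi_t$ has a Birkhoff-like cofrontier attractor $\Lambda_t$ homeomorphic to the pseudo-circle, and the following hold.
\begin{enumerate}[(a)]
\item $\Phi_t|_{\Lambda_t}$ is topologically conjugate to the natural extension $\hat f_t$.
\item The measure $\hat\mu_t$ induced on $\Lambda_t$ by $\lambda$ is weakly mixing for $\Phi_t$ and depends continuously on $t$ in the weak* topology. It is inverse limit physical under a conjugacy of $\Phi_t$ with the natural extension of a surjection of $\A$.
\item $\Lambda_t$ depends continuously on $t$ in the Hausdorff metric.
\item The outer prime ends rotation number of $\Phi_t$ is a continuous non-decreasing function from $[0,1]$ onto $[0,1/2]$. The attractor $\Lambda_t$ is rotational for every $t>0$.
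\item Uncountably many of the restrictions $\Phi_t|_{\Lambda_t}$ are pairwise non-conjugate. In particular, the family contains uncountably many dynamically non-equivalent planar embeddings of the pseudo-circle.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.4]{CO2}, with slightly stronger items (d) and (e). Two embeddings are \emph{dynamically equivalent} if a homeomorphism of the plane takes one attractor onto the other and conjugates the dynamics on the attractors.

In \cite{CO2} the family is the limit of an inductive construction that creates crookedness while keeping a chosen point accessible. This determines the prime ends rotation number at two parameters, and a continuity theorem of Barge \cite{Barge} gives the values in between. We treat crookedness and accessibility separately, and each becomes easier.

For crookedness we keep the plan of \cite{MT}, also followed in \cite{CO1,CO2}: precompose $f$ with a map $g$ that is close to the identity, stretches intervals, and is crooked on a much finer scale $\gamma$. Those proofs first make $f$ piecewise linear, expanding and locally eventually onto, and then analyse the moment at which an interval outgrows the scale $\gamma$. We follow two intersecting intervals instead, and measure how far they are from being nested. The map $g$ increases this quantity by at most $4\gamma$, whatever the intervals are. Iterating this inequality needs only the uniform continuity of $f$, so $f$ requires no preparation and all its rotations are handled together.

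For accessibility we write down a BBM embedding in which \emph{every} backward orbit of leftmost preimages is accessible, for \emph{every} degree one map. The prime ends rotation number can then be read off at all parameters. Such backward orbits were used in \cite{BCL} for circle maps with two turning points, and the accessible periodic points of \cite{CO2} are of the same kind.

Section~\ref{sec:pre} fixes notation and lists the classical facts that we use. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic} and Theorem~\ref{thm:main} in Section~\ref{sec:family}. No result of \cite{CO1,CO2,MT,BCOT} is used in the proofs.

\section{Preliminaries}\label{sec:pre}

Let $\Ci=\R/\Z$ with its usual metric $d$. The space $\CL$ is closed under composition and under uniform limits, so it is complete in the uniform metric. Liftings of circle maps are denoted by capital letters, and we put $f_\beta:=r_\beta\circ f$ and $F_\beta:=F+\beta$. If $f\in\CL$, then $\lambda(f(A))=\lambda(f^{-1}(f(A)))\geq\lambda(A)$ for compact $A$. Hence, writing $|J|$ for length,
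\begin{equation}\label{eq:noshrink}
|F(J)|\geq\min\{|J|,1\}\qquad\text{for every compact interval }J\subset\R.
\end{equation}
Let $L^2_0$ be the space of complex functions in $L^2(\lambda)$ with zero mean. A map $f\in\CL$ is weakly mixing if and only if $\phi\mapsto\phi\circ f$ has no eigenvector in $L^2_0$ \cite[Theorem~2.36]{EW}.

For a continuous surjection $T$ of a compact metric space $Z$, the \emph{inverse limit} $\varprojlim(Z,T)$ consists of the sequences $\hat z=(z_0,z_1,\ldots)$ with $T(z_{m+1})=z_m$. We write $\pi_m(\hat z)=z_m$. The \emph{natural extension} is the homeomorphism $\hat T(\hat z)=(T(z_0),z_0,z_1,\ldots)$. A $T$-invariant measure \emph{induces} a unique $\hat T$-invariant measure that projects to it under every $\pi_m$.

\subsection*{Rotation sets}
Let $\theta\colon Z\to\Ci$ be continuous, and suppose that $\theta\circ T-\theta$ lifts to a continuous function $D\colon Z\to\R$. The \emph{rotation set} of $T$ with respect to $\theta$ consists of all limit points of the sequences $\frac1n\sum_{j<n}D(T^jz)$, $z\in Z$. For connected $Z$ it is defined up to an integer translation. It depends only on the homotopy class of $\theta$, since a homotopy changes $D$ by a coboundary. In the annulus, $\theta$ is the angular coordinate. For a degree one circle map we take $D=F-\id$ and denote the set by $\Rot(F)$. We need two facts from \cite[Section~3.7]{ALM}.
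\begin{enumerate}[(R1)]
\item If $F$ is non-decreasing, there is a number $\rot(F)$ such that $|F^n(x)-x-n\rot(F)|\leq1$ for all $x$ and $n$. Consequently $\rot(F)$ is continuous and non-decreasing in $F$.
\item In general $\Rot(F)=[\rot(F^-),\rot(F^+)]$, where $F^-(x)=\min_{x'\geq x}F(x')$ and $F^+(x)=\max_{x'\leq x}F(x')$.
\end{enumerate}

\subsection*{Prime ends}
Let $\Lambda$ be a cofrontier separating the boundary circles of $\A$, and let $U$ be the component of $\A\setminus\Lambda$ containing the outer circle. We use two facts from Carath\'eodory's theory \cite[Section~17]{Milnor}.
\begin{enumerate}[(P1)]
\item Adding the circle $\mathbb P$ of prime ends to $U$ gives a closed annulus. A homeomorphism of $\A$ preserving $U$ induces a homeomorphism of this annulus.
\item A half-open arc in $U$ that converges to a point of $\Lambda$ converges, in $U\cup\mathbb P$, to a point of $\mathbb P$. Arcs with different limits in $\Lambda$ have different limits in $\mathbb P$.
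\end{enumerate}
We orient $\mathbb P$ parallel to the anticlockwise outer circle. The \emph{outer prime ends rotation number} is the rotation number of the induced homeomorphism of $\mathbb P$.

\section{Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

\begin{defn}[see \cite{CO2}]
A circle map $f$ is \emph{$\delta$-crooked} if for every path $\alpha\colon[0,1]\to\Ci$ there are $0<s\leq t<1$ with $d(f\alpha(s),f\alpha(1))\leq\delta$ and $d(f\alpha(t),f\alpha(0))\leq\delta$.
\end{defn}

We work with an equivalent condition, which is simply a quantitative form of hereditary indecomposability. Write $A^r$ for the closed $r$-neighbourhood of $A$.

\begin{defn}
For non-empty compact subsets $A,B$ of the line or the circle, let
\[
\nu(A,B):=\min\{r\geq0: A\subset B^r\text{ or }B\subset A^r\}.
\]
For a continuous map $h$ into the line or the circle, let $\kappa(h)$ be the supremum of $\nu(h(A),h(B))$ over all pairs of intersecting continua $A,B$ in its domain.
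\end{defn}

Clearly $\kappa(h\circ h')\leq\kappa(h)$. We also record three elementary properties of $\nu$.
\begin{enumerate}[(N1)]
\item If $\omega$ is the modulus of continuity of $h$, then $\nu(h(A),h(B))\leq\omega(\nu(A,B))$.
\item If $h$ and $h'$ differ by at most $r$ on $A\cup B$, then $\nu(h(A),h(B))\leq\nu(h'(A),h'(B))+2r$. In particular, $\kappa$ is continuous on $\CL$.
\item If $A,B\subset\R$ are intervals with $|A|\leq|B|$, then $A\subset B^{\nu(A,B)}$. Indeed, $B$ sticks out of $A$ on one side at least as far as $A$ sticks out of $B$ on the other.
\end{enumerate}

\begin{lem}\label{lem:nested}
If $\kappa(f)<\delta$, then $f$ is $\delta$-crooked. If $f$ is $\delta$-crooked, then $\kappa(f)\leq\delta$.
\end{lem}

\begin{proof}
Let $r=\kappa(f)<\delta$. Given a path $\alpha$, put $A_c=f\alpha([0,c])$ and $B_c=f\alpha([c,1])$. The closed sets $\{c:A_c\subset B_c^r\}\ni0$ and $\{c:B_c\subset A_c^r\}\ni1$ cover $[0,1]$, so they share a point $c$. This gives $s\leq c\leq t$ with $d(f\alpha(s),f\alpha(1))\leq r$ and $d(f\alpha(t),f\alpha(0))\leq r$. As $r<\delta$, we can move $s\leq t$ slightly into $(0,1)$.

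If $\kappa(f)>\delta$, there are intersecting continua $A,B$ and points $a\in A$, $b\in B$ with $f(a)\notin f(B)^\delta$ and $f(b)\notin f(A)^\delta$. Take a path from $a$ to $b$ that lies in $A$ up to time $1/2$ and in $B$ afterwards. For this path, $\delta$-crookedness would force $s>1/2>t$.
\end{proof}

Thus
\begin{equation}\label{eq:T}
\mathcal T=\{f\in\CL:\inf\nolimits_N\kappa(f^N)=0\},
\end{equation}
which is a $G_\delta$ set.

The building block of our perturbation is the classical crooked walk; see \cite{LM}. For $n\geq0$ it is a path $c_n$ from $0$ to $n$ in $[0,n]$, made of linear steps between consecutive integers. The walk $c_0$ has no steps and $c_1$ has one. For $n\geq2$, the walk $c_n$ has three legs: $c_{n-1}$ from $0$ to $n-1$, then $n-1-c_{n-2}$ from $n-1$ to $1$, and then $1+c_{n-1}$ from $1$ to $n$.

\begin{lem}\label{lem:walk}
$\kappa(c_n)\leq1$ for all $n$.
\end{lem}

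\begin{proof}
This is clear for $n\leq1$. Let $n\geq2$, write $c=c_n$, and let $[s,t]$ be the time interval of the middle leg. If the claim fails, there are times $a<m<b$ with
\begin{equation}\label{eq:bad}
\dist\big(c(a),c([m,b])\big)>1\quad\text{and}\quad\dist\big(c(b),c([a,m])\big)>1.
\end{equation}
Moving $a$ and $b$ towards $m$ without changing $c(a)$ and $c(b)$, we may assume that on $(a,b)$ the walk stays strictly between $c(a)$ and $c(b)$. By induction $[a,b]$ is not contained in one leg, so $s$ or $t$ lies in $(a,b)$.

If $s\in(a,b)$, then one of $c(a),c(b)$ exceeds $c(s)=n-1$. Such values occur only after time $t$, so $b>t$ and $c(b)>n-1$. Symmetrically, if $t\in(a,b)$, then $a<s$ and $c(a)<1$. Hence both conclusions hold, and $|c(s)-c(b)|\leq1$ and $|c(t)-c(a)|\leq1$. Since $s\leq m$ or $t\geq m$, this contradicts \eqref{eq:bad}.
\end{proof}

Fix $q\in\N$ and put $\eps=1/q$. For $n\in\N$ put $\gamma=\eps/n$, and call the intervals $I_i=[i\gamma,(i+1)\gamma]$, $i\in\Z$, \emph{cells}. Let $w\colon[0,1]\to[0,n]$ be the walk that follows $c_n$, retraces it back to $0$, and makes one last step to $1$. If this walk crosses $[j,j+1]$ exactly $m_j$ times, we let each of these crossings take time $1/(nm_j)$. Then $w$ carries Lebesgue measure to the uniform distribution on $[0,n]$. Define
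\[
G\big(\gamma(i+s)\big):=\gamma\big(i+w(s)\big),\qquad i\in\Z,\ s\in[0,1].
\]
The map $G$ is continuous, $|G-\id|\leq\eps$, and $G(x+\gamma)=G(x)+\gamma$. So it is a lifting of a degree one circle map $g_n$. Moreover,
\begin{equation}\label{eq:spread}
G\text{ spreads the measure of $I_i$ uniformly over }I_i\cup\dots\cup I_{i+n-1}.
\end{equation}
Summing over $i$ shows that $g_n\in\CL$.

\begin{lem}\label{lem:key}
Let $A,B\subset\R$ be compact intervals.
\begin{enumerate}[(i)]
\item If $|A|\geq2\gamma$, then $|G(A)|\geq|A|+\eps-3\gamma$.
\item If $A\cap B\neq\emptyset$, then $\nu(G(A),G(B))\leq\nu(A,B)+4\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The interval $A$ contains $m\geq1$ consecutive cells, where $(m+2)\gamma\geq|A|$. By \eqref{eq:spread} their image has length $(m-1)\gamma+\eps$.

(ii) Say $|A|\leq|B|$, so that $A\subset B^r$ with $r=\nu(A,B)$ by (N3). If $|B|\geq\gamma$, every $x\in A$ can be written as $x'+j\gamma$ with $x'\in B$, $j\in\Z$ and $|j\gamma|\leq r+\gamma$. Then $G(x)=G(x')+j\gamma$, so $G(A)\subset G(B)^{r+\gamma}$.

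If $|B|<\gamma$, then $A\cup B$ lies in three consecutive cells. Let $u$ be the $1$-periodic function that agrees with $w$ on $[0,1]$, except that it rests at $0$ during the last step. It is the composition of $c_n$ with a continuous map, so $\kappa(u)\leq1$ by Lemma~\ref{lem:walk}. For $x\in I_i$ we have $G(x)-\gamma u(x/\gamma)\in I_i$. On our three cells, therefore, $G$ is within $3\gamma/2$ of $\gamma u(x/\gamma)$ plus a constant. By (N2), $\nu(G(A),G(B))\leq\gamma+3\gamma$.
\end{proof}

In the next two propositions $f\in\CL$ is arbitrary, $q$ is fixed, and $n\to\infty$.

\begin{prop}\label{prop:crooked}
$\kappa\big((f_\beta\circ g_n)^{2q}\big)\to0$ uniformly in $\beta$.
\end{prop}

\begin{proof}
Let $n\geq6$ and $T=F_\beta\circ G$. Two intersecting continua in $\Ci$ are the projections of intersecting compact intervals $A,B\subset\R$.

Suppose that $|A|\geq2\gamma$. By Lemma~\ref{lem:key}(i) and \eqref{eq:noshrink}, we have $|T(J)|\geq\min\{|J|+\eps/2,1\}$ whenever $|J|\geq2\gamma$. Thus $T^{2q}(A)$ projects onto the whole circle, which contains the projection of $T^{2q}(B)$.

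Suppose that $|A|<2\gamma$, so that $\nu(A,B)\leq2\gamma$. Let $\omega$ be the modulus of continuity of the uniformly continuous map $F$, and put
\[
\delta_0=2\gamma,\qquad\delta_{j+1}=\omega(\delta_j+4\gamma).
\]
By Lemma~\ref{lem:key}(ii) and (N1), $\nu(T^j(A),T^j(B))\leq\delta_j$ for all $j$. Projecting to the circle does not increase $\nu$.

Hence $\kappa((f_\beta\circ g_n)^{2q})\leq\delta_{2q}$. This bound does not depend on $\beta$ and tends to $0$ with $\gamma$.
\end{proof}

\begin{prop}\label{prop:mixing}
For every unit vector $\phi\in L^2_0$ there is $N$ such that, for all large $n$ and all $\beta$, we have $|\langle\phi\circ(f_\beta\circ g_n)^N,\phi\rangle|<1/2$.
\end{prop}

\begin{proof}
For $h\in\CL$ let $P_h$ be the adjoint of $\xi\mapsto\xi\circ h$ on $L^2(\lambda)$; it pushes densities forward by $h$. It has norm $1$ and preserves $L^2_0$, and $P_{h\circ h'}=P_hP_{h'}$. Put
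\[
Q\xi(x):=\frac1\eps\int_0^\eps\xi(x-s)\,ds.
\]
The operator $Q$ multiplies $e^{2\pi ikx}$ by a number of modulus $|\sin(\pi k\eps)/(\pi k\eps)|$, so its norm $\sigma$ on $L^2_0$ is less than $1$. Choose $N$ with $\sigma^N<1/2$.

Let $\xi$ be continuous, and let $\xi_n$ be the step function equal to $\xi(i\gamma)$ on $I_i$. By \eqref{eq:spread}, on $I_i$ the function $P_{g_n}\xi_n$ equals the Riemann sum $\frac1n\sum_{j<n}\xi((i-j)\gamma)$. So $\xi_n\to\xi$ and $P_{g_n}\xi_n\to Q\xi$ uniformly. As continuous functions are dense, $P_{g_n}\to Q$ strongly.

If the proposition failed, there would be a subsequence of integers $n$, and parameters $\beta_n\to\beta$ in $\Ci$, with $\|(P_{r_{\beta_n}}P_fP_{g_n})^N\phi\|\geq1/2$. But products of strongly convergent contractions converge strongly, so these vectors tend to $(P_{r_\beta}P_fQ)^N\phi$. The norm of this limit is at most $\sigma^N<1/2$.
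\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $(\phi_j)_{j\in\N}$ be continuous functions forming a dense subset of the unit sphere of $L^2_0$. Put
\begin{align*}
\mathcal U_j&:=\{f\in\CL:\exists N\ \forall\beta\quad\kappa(f_\beta^N)<1/j\},\\
\mathcal V_j&:=\{f\in\CL:\exists N\ \forall\beta\quad|\langle\phi_j\circ f_\beta^N,\phi_j\rangle|<1/2\}.
\end{align*}
These sets are open, because both quantities are continuous in $(f,\beta)$ and $\beta$ ranges over the compact set $\Ci$. They are dense, because for large $q$ all the maps $f\circ g_n$ are close to $f$, and for large $n$ they lie in $\mathcal U_j\cap\mathcal V_j$ by Propositions~\ref{prop:crooked} and~\ref{prop:mixing}. So $\mathcal G:=\bigcap_j(\mathcal U_j\cap\mathcal V_j)$ is a dense $G_\delta$ set.

Let $f\in\mathcal G$ and $\beta\in\R$. Then $f_\beta\in\mathcal T$ by \eqref{eq:T}; in particular $\mathcal G\subset\mathcal T$. If $f_\beta$ had a unit eigenvector $\xi\in L^2_0$, then $|\langle\xi\circ f_\beta^N,\xi\rangle|=1$ for all $N$. For $j$ with $\|\phi_j-\xi\|<1/4$, this contradicts $f\in\mathcal V_j$. Thus $f_\beta$ is weakly mixing.
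\end{proof}

\section{Pseudo-circle attractors and their prime ends rotation numbers}\label{sec:family}

Until the proof of Theorem~\ref{thm:main}, let $f$ be any continuous circle map of degree one, and let $\beta$ range over a compact interval $\mathcal I$. We take $\A=\Ci\times[-\infty,\infty]$, placed in the plane by $(x,y)\mapsto(2+\tanh y)e^{2\pi ix}$, and identify $\Ci$ with the circle $S=\{y=0\}$. Put
\[
D:=F-\id,\qquad M:=1+\max|D|,\qquad\psi(v):=\max\{-M,\min\{v,M\}\},
\]
and define $H_\beta\colon\A\to\A$ by
\begin{equation}\label{eq:H}
H_\beta(x,y):=\big(x+\beta+\psi(v),\ v-\psi(v)\big),\qquad\text{where }v=y+D(x).
\end{equation}
As in \cite{BM,CO2}, this map unwraps $f_\beta$ to a graph and then collapses the graph onto the circle. The following properties are read off from \eqref{eq:H}.
\begin{enumerate}[(H1)]
\item If $|v|\leq M$, and in particular if $|y|\leq1$, then $H_\beta(x,y)=(F_\beta(x)+y,0)$. Thus $H_\beta|_S=f_\beta$.
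\item On $\{y\geq0\}$ the map $H_\beta$ has the continuous right inverse
\[
e(x,y):=\big(x-\beta-M,\ y+M-D(x-\beta-M)\big),
\]
which increases $y$ by at least $1$. If $y>0$, then $e(x,y)$ is the only preimage of $(x,y)$. The symmetric statements hold on $\{y\leq0\}$.
\end{enumerate}

Put $X_\beta:=\varprojlim(\A,H_\beta)$ and $\hat S_\beta:=\varprojlim(S,f_\beta)\subset X_\beta$. We write $z_m=(x_m,y_m)$ for the coordinates of $\hat z\in X_\beta$. Let $\hat Y$ be the inverse limit of the map $H(z,\beta):=(H_\beta(z),\beta)$ of $Y:=\A\times\mathcal I$. We regard it as the union of the sets $X_\beta\times\{\beta\}$ in $\A^{\N\cup\{0\}}\times\mathcal I$.

The next lemma is an instance of Brown's theorem with parameters \cite[Theorem~2.2]{BdCH}. We recall the short proof given there, which follows Ancel \cite{Ancel}.

\begin{lem}\label{lem:Brown}
There is a homeomorphism $h\colon\hat Y\to Y$ of the form $h(\hat z,\beta)=(h_\beta(\hat z),\beta)$ such that each $h_\beta$ is within distance $1$ of $\pi_0$.
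\end{lem}

\begin{proof}
Let $\mathcal H$ be the group of homeomorphisms of $Y$ that preserve $\beta$. Replace the second coordinate in \eqref{eq:H} by $v-(1-\eta)\psi(v)$, where $\eta>0$. The resulting map is a composition of two shears and a homeomorphism of the second coordinate. Letting $\eta\to0$ shows that $H$ is a uniform limit of elements of $\mathcal H$.

Let $\mathcal F$ be the uniform closure of the set of maps $k\circ\pi_m\colon\hat Y\to Y$ with $k\in\mathcal H$ and $m\geq0$. Its members are onto and preserve $\beta$. Those whose fibres all have diameter less than $1/j$ form an open subset of $\mathcal F$. This subset is dense: $k\circ\pi_m=k\circ H^l\circ\pi_{m+l}$ is approximated by maps $k'\circ\pi_{m+l}$ with $k'\in\mathcal H$, whose fibres are small for large $l$. By Baire's theorem, injective maps are dense in $\mathcal F$. Take one close to $\pi_0$.
\end{proof}

We obtain a continuous family of homeomorphisms of $\A$, with invariant continua,
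\[
\Phi_\beta:=h_\beta\circ\hat H_\beta\circ h_\beta^{-1},\qquad\Lambda_\beta:=h_\beta(\hat S_\beta),
\]
and $\Phi_\beta|_{\Lambda_\beta}$ is conjugate to $\hat f_\beta$. By (H2), $\pi_0$ maps $\{y_0\neq0\}$ homeomorphically onto $\A\setminus S$. So the boundary circles of the annulus $X_\beta$ are $\{y_0=\pm\infty\}$. The map $\hat H_\beta$ rotates each of them, and hence $\Phi_\beta$ preserves orientation. Since $h_\beta$ is within distance $1$ of $\pi_0$, it sends $\{y_0=\infty\}$ to the outer circle, and its angular coordinate is homotopic to $x_0$.

\begin{lem}\label{lem:attractor}
$\Lambda_\beta$ is a cofrontier separating the boundary circles of $\A$. It is an attractor of $\Phi_\beta$ that attracts every interior point of $\A$, and its rotation set is $\Rot(F_\beta)$.
\end{lem}

\begin{proof}
We work in $X_\beta$. By (H1), the neighbourhood $W=\{|y_0|\leq1\}$ of $\hat S_\beta$ is mapped into its own interior, and
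\[
\bigcap_m\hat H_\beta^m(W)=\bigcap_m\{|y_m|\leq1\}=\hat S_\beta.
\]
By (H2), each iteration decreases a finite $|y_0|$ by at least $1$ or makes it zero. So every interior orbit enters $W$.

Let $U^\pm:=\{\hat z:\pm y_m>0\text{ for some }m\}$. By (H2) these open sets partition $X_\beta\setminus\hat S_\beta$. Define the continuous injection
\[
\iota\colon\{y\geq0\}\to U^+,\qquad\iota(z):=(z,e(z),e^2(z),\ldots).
\]
Then $U^+$ is the increasing union of the connected sets $\{y_m>0\}=\hat H_\beta^m\iota(\{y>0\})$, so it is connected. Every $\hat z\in\hat S_\beta$ is the limit of the points $\hat H_\beta^m\iota(z_m)\in U^+$, so $\hat S_\beta$ is the boundary of $U^+$. The same holds for $U^-$.

Finally, the rotation set may be computed with respect to $x_0$, and $x_0$ semiconjugates $\hat f_\beta$ onto $f_\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HI}]
Let $f\in\mathcal T$, and let $K,K'$ be intersecting subcontinua of $\varprojlim(\Ci,f)$. Since $\pi_m=f^N\circ\pi_{m+N}$, we have $\nu(\pi_m(K),\pi_m(K'))\leq\kappa(f^N)$ for all $N$. By \eqref{eq:T}, one of $\pi_m(K)$ and $\pi_m(K')$ contains the other. The same inclusion holds for infinitely many $m$, so $K\subset K'$ or $K'\subset K$. If $f$ has degree one, Lemma~\ref{lem:attractor} embeds this circle-like continuum as a plane-separating set. By Fearnley's theorem it is the pseudo-circle.
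\end{proof}

We now compute the boundary dynamics.

\begin{prop}\label{prop:prime}
The outer prime ends rotation number of $\Phi_\beta$ equals, modulo $1$,
\[
\tau(\beta):=\rot(F^++\beta)=\max\Rot(F_\beta).
\]
\end{prop}

\begin{proof}
For $a\in\R$ let $\ell(a):=\min F_\beta^{-1}(a)$ be the leftmost preimage of $a$. Then $F_\beta<a$ on $(-\infty,\ell(a))$. It follows that $\ell$ is strictly increasing, $\ell(a+1)=\ell(a)+1$, and $F^+(\ell(a))+\beta=a$. Consider the curve in $\A$ given by
\[
J_a:=\big\{(x,\ a-F_\beta(x)):\ a-\beta-M\leq x<\ell(a)\big\}.
\]
Along it $y>0$, and $v=a-\beta-x$ decreases strictly from $M$ towards $D(\ell(a))\in(-M,M)$. So $J_a$ is a half-open arc that starts at $e(a,0)$ and converges to $(\ell(a),0)$. By (H1), $H_\beta$ collapses it to the point $(a,0)$.

Put $a_m:=\ell^m(a)$, and define half-open arcs in $U^+$ by
\[
\Gamma_a^0:=\iota\big(\{a\}\times(0,\infty]\big),\qquad\Gamma_a^m:=\hat H_\beta^m\,\iota(J_{a_{m-1}})\quad(m\geq1).
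\]
The open end of $\Gamma_a^m$ converges to $\hat H_\beta^m\iota(a_m,0)$. This is the initial point of $\Gamma_a^{m+1}$, because $\hat H_\beta\circ\iota\circ e=\iota$. On $\Gamma_a^m$ we have $z_j=(a_j,0)$ for $j<m$, and $y_m>0$. Hence these pieces are disjoint, and their union $\Gamma_a$ is a half-open arc in $U^+$. It starts on the outer circle at $\iota(a,\infty)$ and converges to the point $((a_0,0),(a_1,0),\ldots)$ of $\hat S_\beta$. It depends only on $a$ modulo $1$.

By (P2), $h_\beta(\Gamma_a)$ converges to a prime end $p(a)$. On the closure of $\Gamma_a$ we have $x_0=a$. So distinct $a\in\Ci$ give disjoint arcs with distinct limits, and therefore distinct prime ends. Disjoint arcs crossing an annulus meet its two boundary circles in the same cyclic order. Thus $p\colon\Ci\to\mathbb P$ is injective and preserves cyclic order.

Let $\Omega$ be the homeomorphism of $\mathbb P$ induced by $\Phi_\beta$. By definition, $\hat H_\beta(\Gamma^m_{\ell(a)})=\Gamma_a^{m+1}$ for $m\geq1$, and so
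\[
\Omega(p(\ell(a)))=p(a).
\]
Identify $\mathbb P$ with $\R/\Z$. The map $p$ has a strictly increasing lifting $\tilde p$ with $\tilde p(a+1)=\tilde p(a)+1$, unique up to an integer constant, and $\tilde p-\id$ is bounded. If $\tilde\Omega$ is a lifting of $\Omega$, then $\tilde\Omega\circ\tilde p\circ\ell$ is another such lifting of $p$. We may therefore choose $\tilde\Omega$ with $\tilde\Omega\circ\tilde p\circ\ell=\tilde p$. Then $\tilde\Omega^m(\tilde p(a_m))=\tilde p(a)$ and $(F^++\beta)^m(a_m)=a$, so (R1) gives
\[
\rot(\tilde\Omega)=\lim_{m\to\infty}\frac{\tilde p(a)-\tilde p(a_m)}m=\lim_{m\to\infty}\frac{a-a_m}m=\rot(F^++\beta).
\]
By (R2) this number is $\max\Rot(F_\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degree one maps in $\CL$ with $\max D-\min D>2$ form an open set. It contains the piecewise linear map whose lifting $F_*$ has vertices $(0,0)$, $(1/2,5)$ and $(1,1)$; this map preserves $\lambda$ because each linear piece winds a whole number of times around the circle. Choose $f\in\mathcal G$ in this open set.

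By (R1) the function $\tau$ is continuous and non-decreasing on $\R$, and $\tau(\beta+1)=\tau(\beta)+1$. Let $\beta_0$ be its largest zero, choose $\beta_1$ with $\tau(\beta_1)=1/2$, and put $\mathcal I=[\beta_0,\beta_1]$. The required families are $f_\beta$ and $\Phi_\beta$ for $\beta\in\mathcal I$, reparameterized affinely by $t\in[0,1]$.

By Theorem~\ref{thm:generic}, each $f_\beta$ lies in $\mathcal T$ and is weakly mixing. By Corollary~\ref{cor:HI} and Lemma~\ref{lem:attractor}, $\Lambda_\beta$ is a pseudo-circle and a cofrontier attractor. The function $D+\beta$ takes at least two integer values, at points that are fixed by $f_\beta$ and have these integers as rotation numbers. So $\Rot(F_\beta)$ is a non-degenerate interval, and $\Lambda_\beta$ is Birkhoff-like. Item (a) holds by construction, and item (d) follows from Proposition~\ref{prop:prime}.

We turn to (b) and (c). Let $\hat\mu_\beta$ be the measure induced by $\lambda$ on $\hat S_\beta$, which $h_\beta$ transfers to $\Lambda_\beta$. The projections of $\hat S_\beta$ and $\hat\mu_\beta$ to the coordinates $0,\ldots,m$ are the images of $\Ci$ and $\lambda$ under
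\[
x\mapsto\big(f_\beta^m(x),\ldots,f_\beta(x),x\big).
\]
This map depends continuously on $\beta$, for every $m$. Hence $\hat S_\beta\times\{\beta\}$ and $\hat\mu_\beta\times\delta_\beta$ vary continuously in $\hat Y$, in the Hausdorff and weak* topologies respectively. So do their images under $h$. This proves (c) and the continuity in (b).

The functions $\phi\circ\pi_m$, with $\phi\in C(\A)$ and $m\geq0$, are dense in $C(X_\beta)$ and hence in $L^2(\hat\mu_\beta)$. The correlations of $\phi\circ\pi_m$ and $\phi'\circ\pi_m$ under $\hat H_\beta$ are those of $\phi$ and $\phi'$ under $f_\beta$, so $\hat\mu_\beta$ is weakly mixing. Moreover $\pi_m(\hat H_\beta^j(\hat z))=H_\beta^{j-m}(z_0)$ for $j\geq m$. Therefore $\hat z$ is in the basin of $\hat\mu_\beta$ whenever $H_\beta(z_0)$ is a point of $S$ whose $f_\beta$-orbit is equidistributed for $\lambda$. For each $y\in[-1,1]$, the map $x\mapsto H_\beta(x,y)=f_\beta(x)+y$ preserves $\lambda$. By the theorems of Birkhoff and Fubini, the condition thus holds for almost every $z_0\in\Ci\times[-1,1]$. So $\hat\mu_\beta$ is inverse limit physical, and (b) is proved.

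It remains to prove (e). The homotopy classes of maps $\hat S_\beta\to\Ci$ form the first \v Cech cohomology group of $\hat S_\beta$. Since the bonding map has degree one, this group is infinite cyclic and generated by $x_0$. A conjugacy between $\hat f_\beta$ and $\hat f_{\beta'}$ therefore pulls $x_0$ back to a map homotopic to $\pm x_0$. Consequently
\[
\Rot(F_{\beta'})=\pm\Rot(F_\beta)+k\qquad\text{for some }k\in\Z.
\]
So $\tau=\max\Rot$ takes only countably many values on each conjugacy class of parameters. As $\tau(\mathcal I)=[0,1/2]$, there are uncountably many classes.
\end{proof}

\begin{rem}
The circle maps of \cite[Theorem~4.10]{CO2} have three further properties, which we did not need but can also obtain. First, $F_\beta(x)<F_\beta(p)$ for all $x<p$ and all $\beta$, where $p=\min F^{-1}(0)$. Second, each $f_\beta$ is locally eventually onto. Indeed, by weak mixing the iterates of any arc have lengths approaching $1$. Also $|F_\beta([x,x+1])|>1$ for all $x$, because $\max D-\min D>2$, so by compactness all sufficiently long arcs are mapped onto $\Ci$. Third, $f$ can be chosen to commute with $r_{1/2}$. To see this, run the Baire argument in the closed subspace of such maps, with $q$ even, and choose $f$ near the map with lifting $x\mapsto F_*(2x)/2$.
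\end{rem}

\end{document}
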